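\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{Identically Distributed Sums and Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of two iid half-normal random variables is distributed like $\sqrt2$ times their maximum. Arnold and Villase\~nor showed that this characterizes the half-normal law under regularity conditions, and their conjectured extension to $n\geq3$ summands was disproved by Okamura. We determine all laws on the half-line for which the sum of $n$ iid variables is distributed like $C$ times their maximum: A non-degenerate solution exists if and only if $1<C<n$, and it is then unique up to scale. No density, continuity or moment condition is imposed. In particular the half-normal characterization holds without any regularity, and the conjectured identity has exactly one solution up to scale for every $n$. We prove the corresponding result for every symmetric norm in place of the sum. The solution is obtained as the limit of a monotone iteration. Moreover we compute the exponents that govern its lower and its upper tail.
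\end{abstract}
\maketitle

\section{Introduction}

A classical way to characterize a probability law is to require that two statistics of an iid sample have the same distribution. For two linear forms this goes back to P\'olya \cite{Polya} and was developed into a general theory by Linnik (see e.g. \cite{KLR}, Chapter 2). There the Fourier transform linearizes the problem. If one statistic is the sum $S_n$ and the other is the maximum $M_n$ of the sample, this tool is lost. Sums factorize under the Fourier or Laplace transform, whereas maxima factorize under the distribution function.

The subject of this paper is the equation $S_n\eqd CM_n$ with a constant $C$. Arnold and Villase\~nor \cite{AV} proved that the half-normal law satisfies it with $n=2$ and $C=\sqrt2$, and that under regularity conditions no other law does. They conjectured that the half-normal law satisfies it for every $n$ with $C=(n!)^{1/n}$. Okamura \cite{Okamura} disproved this conjecture. By comparing the two sides at zero and at infinity, he excluded more generally a range of densities with asymptotics of generalized gamma type. However, these results do not tell whether the equation has any non-degenerate solution for $n\geq3$, nor whether it has irregular solutions in the half-normal case. To our knowledge both questions have been open.

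We answer them by finding all solutions on the half-line for all $n$ and $C$, with an arbitrary symmetric norm in place of the sum, see Theorem \ref{main} below. The main obstacle is that the equation links the value $F(x)$ of the distribution function to its values on both sides of $x$, so that it cannot be solved outwards from the origin. We treat it as a fixed point problem for an order preserving operator. For existence we iterate between a subsolution and a supersolution, as is done for travelling waves of integral equations \cite{Diekmann}. For uniqueness we compare a solution with its own dilations, in the spirit of the sliding method \cite{BN}. Here we use the device of rescaling along a sequence that extremizes $F(\lambda x)/F(x)$, which Kevei \cite{Kevei} employed in his solution of the Dynkin--Lamperti problem.

In Section 2 we state the problem and collect the properties of the operator. Section 3 contains a limit theorem for its iterates, which yields a solution. The main result is proved in Section 4, where we also characterize the laws for which the equation holds asymptotically at zero. In Section 5 we find the upper tail exponent of the solution and work out two examples.

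\section{Setting of the problem and basic facts}

Fix $n\geq2$. Let $\X=(X_1,\dots,X_n)$ have iid coordinates with values in $\R_+=[0,\infty)$ and distribution function $F$, and put
\[
S_n:=\sum_{i=1}^nX_i\quad\text{and}\quad M_n:=\max_{1\leq i\leq n}X_i .
\]
Let $\|\cdot\|$ be a {\it symmetric norm} on $\R^n$, that is, a norm which is invariant under permutations and sign changes of the coordinates. Such a norm is non-decreasing in each coordinate on $\R_+^n$. We normalize it by $\|(1,0,\dots,0)\|=1$ and set $N:=\|(1,\dots,1)\|$. For $y\in\R_+^n$ we have
\begin{equation}\label{norm}
\max_iy_i\leq\|y\|\leq N\max_iy_i\quad\text{and}\quad\frac Nn\sum_iy_i\leq\|y\|\leq\sum_iy_i,
\end{equation}
where the third inequality follows by averaging over permutations. Together with the triangle inequality this gives, for $0\leq u<v$,
\begin{equation}\label{split}
Nu+\frac Nn(v-u)\leq\|(v,u,\dots,u)\|\leq Nu+(v-u).
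\end{equation}
We assume $N>1$, which only excludes the maximum norm. For a constant $C>0$ we study the equation
\begin{equation}\label{eq}
\|\X\|\eqd CM_n .
\end{equation}
For the $\ell^1$ norm we have $\|\X\|=S_n$ and $N=n$.

\begin{lemma}\label{range}
If \eqref{eq} has a non-degenerate solution, then $1<C<N$.
\end{lemma}

\begin{proof}
If $C\leq1$ or $C\geq N$, the two sides of \eqref{eq} are pointwise ordered by \eqref{norm}. Having the same law, they are a.s. equal. By continuity $\|y\|=C\max_iy_i$ whenever all $y_i$ lie in the support of $F$. Take two points $u<v$ of the support. The choice $y=(v,\dots,v)$ gives $C=N$. The choice $y=(v,u,\dots,u)$ then contradicts \eqref{split}, because $N>1$.
\end{proof}

Unless stated otherwise, we assume from now on that $1<C<N$, and we write $\vartheta:=C/N<1$.

Let $\U$ be the set of non-decreasing right-continuous functions $U:\R_+\to\R_+$. These may be unbounded. We denote by $\mu_U$ the measure on $\R_+$ with $\mu_U([0,x])=U(x)$. We write $U_k\Rightarrow U$ if $U_k(x)\to U(x)$ at all continuity points $x>0$ of $U$. This is vague convergence of $\mu_{U_k}$ to $\mu_U$ on $\R_+$.

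\begin{defi}
The operator $T:\U\to\U$ is given by
\[
TU(x):=\Big(\mu_U^{\otimes n}\{y\in\R_+^n:\|y\|\leq Cx\}\Big)^{1/n}.
\]
\end{defi}

Since $P(M_n\leq x)=F(x)^n$, equation \eqref{eq} says that $TF=F$. To describe the sections of the ball of radius $C$, let $D:=\{y\in\R_+^{n-1}:\|(0,y)\|\leq C\}$ and
\[
r(y):=\max\{z\geq0:\|(z,y)\|\leq C\}\in[0,C],\qquad y\in D.
\]

\begin{lemma}\label{operator}
Let $U,V,U_k\in\U$.
\begin{itemize}
\item[(a)] For $c,\lambda>0$ we have $T(cU(\lambda\,\cdot))=c\,(TU)(\lambda\,\cdot)$.
\item[(b)] If $U\leq V$ on $[0,C]$, then
\begin{equation}\label{difference}
(TV(1))^n-(TU(1))^n\geq\int_D(V-U)(r(y))\,\mu_U^{\otimes(n-1)}(dy)\geq0 .
\end{equation}
In particular $U\leq V$ on $\R_+$ implies $TU\leq TV$.
\item[(c)] If $U_k\Rightarrow U$, then $TU_k\Rightarrow TU$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b) replace the factors $\mu_U$ by $\mu_V$ one at a time. By Fubini's theorem and symmetry, each replacement increases the mass of $\{\|y\|\leq C\}$ by the integral over $D$ of $(V-U)\circ r\geq0$ with respect to the other $n-1$ factors. The first replacement gives the integral in \eqref{difference}. The last claim of (b) then follows from (a).

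In (c) the product measures converge vaguely on $\R_+^n$. The set $\{\|y\|\leq Cx\}$ is compact, and its boundary relative to $\R_+^n$ is a $\mu_U^{\otimes n}$-null set if $TU$ is continuous at $x>0$.
\end{proof}

For $b\geq0$ let $\pi_b(x):=x^b$, where $\pi_0\equiv1$. By Lemma \ref{operator} (a) these are eigenfunctions of $T$:
\[
T\pi_b=\kappa(b)\pi_b,\qquad\kappa(b):=T\pi_b(1).
\]
Clearly $\kappa(0)=1$. Let $\xi_2,\dots,\xi_n$ be iid standard exponential variables and, for $b>0$,
\[
\Lambda_b:=C^{-1}\big\|(1,e^{-\xi_2/b},\dots,e^{-\xi_n/b})\big\|\in[1/C,N/C].
\]
Dividing $y$ by its largest coordinate and integrating out that coordinate, we get
\begin{equation}\label{kappa}
\kappa(b)^n=\int_{\{y\in\R_+^n:\|y\|\leq C\}}\prod_{i=1}^nby_i^{b-1}\,dy=\E\big[\Lambda_b^{-nb}\big].
\end{equation}

\begin{lemma}\label{root}
The function $\log\kappa$ is continuous and concave on $\R_+$, and there is exactly one $a>0$ with $\kappa(a)=1$. Furthermore there is a $c>0$ such that
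\begin{equation}\label{gain}
\kappa(b)^n-1\geq c\,b(a-b)\qquad\text{for }0\leq b\leq a.
\end{equation}
\end{lemma}

\begin{proof}
The set $Q:=\{s\in\R^n:\|(e^{-s_1},\dots,e^{-s_n})\|\leq C\}$ is convex, because the norm is convex and monotone on $\R_+^n$. Hence the cone $\{(b,s):b>0,\ s\in bQ\}$ is convex. The substitution $y_i=e^{-s_i/b}$ in \eqref{kappa} gives
\[
\kappa(b)^n=\int_{bQ}e^{-(s_1+\dots+s_n)}\,ds .
\]
By Pr\'ekopa's theorem \cite{Prekopa}, integrating a log-concave function over some of its variables yields a log-concave function of the others. So $\log\kappa$ is concave on $(0,\infty)$.

As $b\downarrow0$ we have $\Lambda_b\to1/C$, and \eqref{kappa} gives $b^{-1}\log\kappa(b)\to\log C>0$. By \eqref{norm}, Dirichlet's integral and Stirling's formula,
\[
\kappa(b)^n\leq(n\vartheta)^{nb}\,\frac{\Gamma(b+1)^n}{\Gamma(nb+1)}\longrightarrow0\qquad\text{as }b\to\infty.
\]
Thus $\log\kappa$ has exactly one positive zero $a$ and is positive on $(0,a)$. By concavity $\log\kappa(b)\geq(2/a)\log\kappa(a/2)\min(b,a-b)$ on $[0,a]$, which implies \eqref{gain}.
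\end{proof}

The letter $a$ denotes this root throughout the paper.

\section{Limit theorem for the iterates}

Both $\pi_0$ and $\pi_a$ are fixed points of $T$. We now construct a fixed point that behaves like $\pi_a$ at zero and like $\pi_0$ at infinity.

\begin{theorem}\label{existence}
Let $F_0(x):=\min(x^a,1)$ and $F_{k+1}:=TF_k$. Then $F_k$ decreases pointwise to a distribution function $G$ that solves \eqref{eq}. Moreover there is a $\delta>0$ such that
\begin{equation}\label{bounds}
\frac{x^a}{(1+x^\delta)^{a/\delta}}\leq G(x)\leq\min(x^a,1)\qquad\text{for all }x\geq0 .
\end{equation}
\end{theorem}

\begin{proof}
For $0<\delta\leq1/2$ let $\varphi$ be the distribution function on the left of \eqref{bounds}. We claim that
\begin{equation}\label{sub}
T\varphi\geq\varphi\quad\text{if $\delta$ is small enough.}
\end{equation}
Suppose this is known. By Lemma \ref{operator} (b) we have $F_1\leq\min(T\pi_a,T\pi_0)=F_0$, and by induction $\varphi\leq F_{k+1}\leq F_k$. The limit $G$ is right-continuous as an infimum of non-decreasing right-continuous functions. It satisfies \eqref{bounds}, and $TG=G$ by Lemma \ref{operator} (c).

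It remains to prove \eqref{sub}. Put
\[
w(s):=\log\varphi(e^s),\qquad\beta(s):=w'(s)=\frac a{1+e^{\delta s}},\qquad q(s):=1-\frac{\beta(s)}a .
\]
Then
\begin{equation}\label{derivatives}
(\log\beta)'=-\delta q\quad\text{and}\quad0<(\log q)'<\delta .
\end{equation}
Fix $t\in\R$ and write $b:=\beta(t)\in(0,a)$, $\varepsilon:=\delta q(t)$ and $A:=\log N$. In the rest of the proof, $K$ and the constants implied by $O(\cdot)$ do not depend on $t$ or $\delta$. For $|v|\leq A$ we obtain from \eqref{derivatives} that
\begin{equation}\label{slow}
\delta q(t+v)=O(\varepsilon)\quad\text{and}\quad\log\frac{\beta(t+v)}b=O(\varepsilon),
\end{equation}
and hence $w(t+v)-w(t)=bv+O(\varepsilon)$. Let the coordinates of $\X$ have distribution function $\varphi$. The density $g=n\beta e^{nw}$ of $\log M_n$ then satisfies
\begin{equation}\label{density}
g(t+v)/g(t)=e^{nbv}+O(\varepsilon),\qquad|v|\leq A.
\end{equation}

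Next we compare $\Lambda:=\|\X\|/(CM_n)$ with $\Lambda_b$. Condition on $\log M_n=s$, where $|s-t|\leq A$, and on the index of the maximum. The other coordinates, divided by $M_n$, are then iid copies of $e^{-Z}$, where $P(Z\geq z)=e^{w(s-z)-w(s)}$. We can realize $Z$ through
\[
\int_0^Z\beta(s-z)\,dz=\xi
\]
with $\xi$ standard exponential. By \eqref{derivatives} we have $\beta(s)\leq\beta(s-z)\leq\beta(s)e^{\delta q(s)z}$ for $z\geq0$, so that $Z\leq\xi/\beta(s)\leq Ze^{\delta q(s)Z}$. Since $\delta q(s)\leq1/2$, it follows that
\[
0\leq e^{-Z}-e^{-\xi/\beta(s)}\leq e^{-Z}Z\big(e^{\delta q(s)Z}-1\big)\leq\delta q(s)Z^2e^{-Z/2}=O(\varepsilon).
\]
The derivative of $e^{-\xi/b}$ with respect to $\log b$ lies in $[0,1]$. So \eqref{slow} also gives $e^{-\xi/\beta(s)}-e^{-\xi/b}=O(\varepsilon)$. Both estimates are uniform in $\xi$. In view of \eqref{norm}, the conditional law of $\Lambda$ can therefore be coupled with that of $\Lambda_b$ in such a way that
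\begin{equation}\label{coupling}
|\log\Lambda-\log\Lambda_b|\leq K\varepsilon .
\end{equation}

Now let $\Delta:=(T\varphi(e^t))^n-\varphi(e^t)^n$. Since $|\log\Lambda|\leq A$,
\begin{align*}
\Delta&=P(\log M_n+\log\Lambda\leq t)-P(\log M_n\leq t)\\
&=\int_{-A}^Ag(t+v)\Big[P(\log\Lambda\leq-v\mid\log M_n=t+v)-\ind{v\leq0}\Big]dv .
\end{align*}
We insert \eqref{density} and \eqref{coupling}, and use that $P(-v-K\varepsilon<\log\Lambda_b\leq-v)$ has integral $K\varepsilon$ over $v\in\R$. This yields
\begin{align*}
\frac\Delta{g(t)}&\geq\int_{-A}^Ae^{nbv}\Big[P(\log\Lambda_b\leq-v)-\ind{v\leq0}\Big]dv-O(\varepsilon)\\
&=\frac{\E[\Lambda_b^{-nb}]-1}{nb}-O(\varepsilon)\geq q(t)\Big(\frac{ca}n-O(\delta)\Big),
\end{align*}
where the last step uses \eqref{kappa} and \eqref{gain}. For small $\delta$ the right hand side is positive for all $t$, which proves \eqref{sub}.
\end{proof}

\section{Classification of the solutions}

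Our main result says that the distribution function $G$ of Theorem \ref{existence} accounts for all solutions.

\begin{theorem}\label{main}
Let $\|\cdot\|$ be a symmetric norm on $\R^n$, normalized as above, with $N>1$, and let $C>0$.
\begin{itemize}
\item[(a)] Equation \eqref{eq} has a non-degenerate solution on $\R_+$ if and only if $1<C<N$.
\item[(b)] In this case the non-degenerate solutions are exactly the distribution functions $G(\lambda\,\cdot)$ with $\lambda>0$.
\item[(c)] The function $G$ is absolutely continuous and strictly increasing on $\R_+$. The ratio $G(x)/x^a$ is non-increasing and tends to $1$ as $x\downarrow0$.
\end{itemize}
\end{theorem}

We prepare the proof with four lemmas. The first one supplies the compactness that replaces all regularity assumptions. It plays the Laplace transform of the sum against the distribution function of the maximum.

\begin{lemma}\label{doubling}
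Let $F$ be a distribution function on $\R_+$ with $TF\geq\eta F$ on $(0,\infty)$ for some $\eta>0$. Then there is a $K<\infty$ such that
\begin{equation}\label{double}
0<F(2x)\leq KF(x)\qquad\text{for all }x>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde F(s):=\E[e^{-sX_1}]$ for $s>0$. By \eqref{norm} and Markov's inequality,
\[
\eta^nF(x)^n\leq P(\|\X\|\leq Cx)\leq P(S_n\leq n\vartheta x)\leq e^{n\vartheta sx}\tilde F(s)^n ,
\]
that is,
\begin{equation}\label{chernoff}
F(x)\leq\eta^{-1}e^{\vartheta sx}\tilde F(s).
\end{equation}
Hence for every $B>0$
\[
\tilde F(s)=\int_0^\infty e^{-u}F(u/s)\,du\leq F(B/s)+\frac{e^{-(1-\vartheta)B}}{\eta(1-\vartheta)}\,\tilde F(s).
\]
Choose $B$ so that the fraction is at most $1/2$. Then $\tilde F(B/x)\leq2F(x)$. Applying \eqref{chernoff} at $2x$ with $s=B/x$, we get $F(2x)\leq2\eta^{-1}e^{2\vartheta B}F(x)$. Since $F$ is positive somewhere, it is positive on $(0,\infty)$.
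\end{proof}

\begin{lemma}\label{support}
Let $U\in\U$ satisfy $TU=\gamma U$ for some $\gamma>0$. Then $U$ is either constant or strictly increasing.
\end{lemma}

\begin{proof}
Suppose that $U$ is not constant, so that the support $\Sigma$ of $\mu_U$ contains a positive point. The functions $U$ and $(TU)^n=\gamma^nU^n$ have the same points of increase. Therefore
\[
\Sigma=\{\|y\|/C:y\in\Sigma^n\}.
\]
Comparing the smallest elements gives $\min\Sigma=\vartheta^{-1}\min\Sigma$, and so $0\in\Sigma$. The vectors $(x,0,\dots,0)$ and $(x,\dots,x)$ now show that $x\in\Sigma$ implies $x/C\in\Sigma$ and $x/\vartheta\in\Sigma$. Consequently each component of $(0,\infty)\setminus\Sigma$ is an interval $(u,v)$ with $0<u<v\leq Cu$.

For $x>0$ let $\ell(x)$ be the length of the component containing $x$, with $\ell(x)=0$ for $x\in\Sigma$. Then $d:=\sup_{x>0}\ell(x)/x\leq C-1$. If $x$ lies in the component $(u,v)$, the three points
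\[
u/\vartheta,\qquad\|(v,u,\dots,u)\|/C,\qquad v/\vartheta
\]
belong to $\Sigma$. By \eqref{split} the second one cuts $(u/\vartheta,v/\vartheta)$ into two pieces of relative length at most $\theta:=\max(1/N,1-1/n)<1$. Thus $\ell(x/\vartheta)\leq\theta\ell(x)/\vartheta$, and this is also true for $x\in\Sigma$. It follows that $d\leq\theta d$. Hence $d=0$ and $\Sigma=\R_+$.
\end{proof}

The next lemma is a strong comparison principle. We state it for sequences, since the limits to which we apply it are not known to be continuous.

\begin{lemma}\label{contact}
Let $U\leq V$ be functions in $\U$ with $TU=\gamma U$ and $TV=\gamma V$ for some $\gamma>0$, and let $U$ be strictly increasing. Suppose that $U_k\Rightarrow U$ and $V_k\Rightarrow V$, that $U_k\leq V_k$ on $[0,C]$, and that $TV_k(1)-TU_k(1)\to0$. Then $U=V$.
\end{lemma}

\begin{proof}
We first show that $U=V$ on $(\vartheta,C)$. If not, by right-continuity there are $\eta>0$ and continuity points $\vartheta<z_1<z_2<C$ of $U$ and $V$ with $V(z_1)-U(z_2)>\eta$. Then $V_k-U_k\geq\eta$ on $[z_1,z_2]$ for large $k$. On the open set
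\[
H:=\{y\in(0,\infty)^{n-1}:\|(z_1,y)\|<C<\|(z_2,y)\|\}\subset D
\]
we have $z_1\leq r(y)\leq z_2$.

To see that $H$ is not empty, fix $z\in(z_1,z_2)$. We have $\|(z,0,\dots,0)\|<C$, and $\|(z,\vartheta,\dots,\vartheta)\|>C$ by \eqref{split}. So $\|(z,t,\dots,t)\|=C$ for some $t\in(0,\vartheta)$. The convex function $x\mapsto\|(x,t,\dots,t)\|$ equals $Nt<C$ at $x=t$ and equals $C$ at $x=z$. It is therefore smaller than $C$ at $z_1$ and larger than $C$ at $z_2$, which means that $(t,\dots,t)\in H$.

The numbers $TV_k(1)\leq V_k(C)$ are bounded. Hence \eqref{difference} and vague convergence give
\[
0=\lim_{k\to\infty}\big[(TV_k(1))^n-(TU_k(1))^n\big]\geq\eta\,\mu_U^{\otimes(n-1)}(H).
\]
This is impossible because $U$ is strictly increasing. So $U=V$ on $(\vartheta,C)$.

Finally, if $U(x)=V(x)$ for some $x>0$, we can apply what we have just shown to the constant sequences $U(x\,\cdot)$ and $V(x\,\cdot)$. We get $U=V$ on $(\vartheta x,Cx)$. Since $\vartheta<1<C$, repeating this step gives $U=V$ on $(0,\infty)$, and at $0$ by right-continuity.
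\end{proof}

We now identify the extreme values of $F(\lambda x)/F(x)$. The argument follows the pattern of the last step in \cite{Kevei}, where a different equation is treated.

\begin{lemma}\label{extreme}
Let $F$ be a distribution function satisfying \eqref{double}, let $\lambda>1$ and $x_k>0$, and put $W_k(x):=F(x_kx)/F(x_k)$. Assume that
\begin{itemize}
\item[(i)] there is a $\gamma>0$ with $TW_k(x)/W_k(x)\to\gamma$ for every $x>0$;
\item[(ii)] $W_k(\lambda)\to\rho$;
\item[(iii)] there are $\rho_k\to\rho$ and $R_k\to\infty$ such that $W_k(\lambda\,\cdot)\leq\rho_kW_k$ on $[0,R_k]$ for all $k$, or such that the reverse inequality holds on $[0,R_k]$ for all $k$.
\end{itemize}
Then $\rho=\lambda^b$ for some $b\geq0$ with $\kappa(b)=\gamma$. Moreover $W_k\Rightarrow W$ along a subsequence, where $W(x)/x^b$ is bounded away from $0$ and $\infty$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
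By \eqref{double} the sequence $W_k(x)$ is bounded away from $0$ and $\infty$ for each $x>0$. In particular $1\leq\rho<\infty$. By Helly's theorem we may assume that $W_k\Rightarrow W$ for some $W\in\U$ which is positive on $(0,\infty)$. Lemma \ref{operator} (c) and (i) give $TW=\gamma W$ outside a countable set, and hence everywhere. We claim that
\begin{equation}\label{periodic}
W(\lambda x)=\rho W(x)\qquad\text{for all }x\geq0 .
\end{equation}
If $W$ is constant, then $W\equiv1$ and $\rho=1$, and the claim is clear. Otherwise $W$ is strictly increasing by Lemma \ref{support}. By (iii) the functions $W_k(\lambda\,\cdot)$ and $\rho_kW_k$ are ordered on $[0,C]$ for large $k$, and their limits are ordered on $\R_+$. Their images under $T$ take the values $TW_k(\lambda)$ and $\rho_kTW_k(1)$ at $1$, and both of these tend to $\gamma\rho$. So \eqref{periodic} follows from Lemma \ref{contact}.

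Write $\rho=\lambda^b$. By \eqref{periodic} the function $W(x)/x^b$ has a positive infimum $m_-$ and a finite supremum $m_+$ on $(0,\infty)$. Applying $T$ to $m_-\pi_b\leq W\leq m_+\pi_b$, we obtain
\[
m_-\kappa(b)\leq\gamma W(x)/x^b\leq m_+\kappa(b),\qquad x>0 .
\]
Taking the infimum and the supremum over $x$ shows that $\kappa(b)\leq\gamma\leq\kappa(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Lemma \ref{range} and Theorem \ref{existence}, since $G$ is non-degenerate by \eqref{bounds}. The dilations of $G$ are solutions by Lemma \ref{operator} (a).

Let $F$ be any non-degenerate solution. It satisfies \eqref{double} by Lemma \ref{doubling}, and it is strictly increasing by Lemma \ref{support}. Hence for each $\lambda>1$
\[
\rho:=\sup_{x>0}\frac{F(\lambda x)}{F(x)}\in(1,\infty).
\]
Apply Lemma \ref{extreme} to a maximizing sequence $x_k$, with $\gamma=1$ and $\rho_k=\rho$. We get $\rho=\lambda^b$ with $b>0$ and $\kappa(b)=1$, so $b=a$ by Lemma \ref{root}. Thus
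\[
F(x)\leq F(\lambda x)\leq\lambda^aF(x)\qquad\text{for all }x>0,\ \lambda>1 .
\]
It follows that $F$ is locally Lipschitz on $(0,\infty)$ and that $F(x)/x^a$ is non-increasing. In particular
\[
\sigma:=\lim_{x\downarrow0}F(x)/x^a\in(0,\infty]
\]
exists. For $F=G$ these facts and \eqref{bounds} prove (c).

Next we show that any two non-degenerate solutions $U$ and $V$ satisfy
\begin{equation}\label{comparison}
\limsup_{x\downarrow0}\frac{U(x)}{V(x)}\leq1\quad\Longrightarrow\quad U\leq V .
\end{equation}
The ratio $U/V$ is continuous on $(0,\infty)$ and tends to $1$ at infinity. If \eqref{comparison} failed, the ratio would attain a maximum $m>1$ at some $x_0>0$. Lemma \ref{contact}, applied to the constant sequences $U(x_0\,\cdot)$ and $mV(x_0\,\cdot)$, would give $U=mV$. This cannot hold for two distribution functions.

If $\sigma=\infty$, then \eqref{comparison} gives $G(\lambda x)\leq F(x)$ for all $\lambda,x>0$. Letting $\lambda\to\infty$ we find $F\equiv1$, which is excluded. Hence $\sigma<\infty$, and $F(x)\sim G(\sigma^{1/a}x)$ as $x\downarrow0$. Using \eqref{comparison} in both directions we conclude that $F=G(\sigma^{1/a}\,\cdot)$. This proves (b).
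\end{proof}

For sums with $C<n$ it is not necessary to assume that the variables are non-negative.

\begin{cor}\label{sums}
Let $1<C<n$. Up to a positive scale factor there is exactly one non-degenerate law on $\R$ with $S_n\eqd CM_n$. It is concentrated on $(0,\infty)$, and its exponent $a$ is the positive root of
\begin{equation}\label{sumroot}
C^{na}\,\Gamma(a+1)^n=\Gamma(na+1).
\end{equation}
In particular, non-degenerate iid real random variables $X_1,X_2$ satisfy $X_1+X_2\eqd\sqrt2\max(X_1,X_2)$ if and only if they are half-normal.
\end{cor}

\begin{proof}
For $y<0$ we have $P(M_n\leq y)\leq P(S_n\leq ny)=P(M_n\leq ny/C)$. Iterating and using $n/C>1$ gives $P(M_n\leq y)=0$. So $X_1\geq0$ a.s., and Theorem \ref{main} applies to the $\ell^1$ norm. Equation \eqref{sumroot} comes from evaluating the Dirichlet integral in \eqref{kappa}. Finally, for independent standard normal $Z_1,Z_2$ we have
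\[
|Z_1|+|Z_2|=\max(|Z_1+Z_2|,|Z_1-Z_2|)\eqd\sqrt2\max(|Z_1|,|Z_2|),
\]
which is the identity of \cite{AV}. By uniqueness there is no other solution up to scale.
\end{proof}

The same lemmas settle the asymptotic form of \eqref{eq} at the origin. Recall that $F$ is regularly varying at zero with index $b$ if $F(\lambda x)/F(x)\to\lambda^b$ as $x\downarrow0$ for every $\lambda>0$.

\begin{theorem}\label{asymptotic}
Let $1<C<N$ and $0<\gamma<\infty$, and let $F$ be a distribution function on $\R_+$ which is positive on $(0,\infty)$. Then
\begin{equation}\label{ratio}
\lim_{x\downarrow0}\frac{P(\|\X\|\leq Cx)}{P(M_n\leq x)}=\gamma^n
\end{equation}
if and only if $F$ is regularly varying at zero with an index $b\geq0$ such that $\kappa(b)=\gamma$.
\end{theorem}

\begin{proof}
Condition \eqref{ratio} means that $TF(x)/F(x)\to\gamma$. If $F$ is regularly varying with index $b$, then $F(x\,\cdot)/F(x)\Rightarrow\pi_b$, and $TF(x)/F(x)\to\kappa(b)$ by Lemma \ref{operator}.

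Conversely assume \eqref{ratio}. Then $TF/F$ is bounded away from zero on $(0,\infty)$, so \eqref{double} holds. Fix $\lambda>1$, and let $\rho_-$ and $\rho_+$ be the lower and the upper limit of $F(\lambda x)/F(x)$ as $x\downarrow0$. We apply Lemma \ref{extreme} to sequences $x_k\downarrow0$ along which these limits are attained. In (iii) we take $R_k=x_k^{-1/2}$, and for $\rho_k$ the infimum resp. the supremum of the ratio over $(0,x_k^{1/2}]$. We obtain $\rho_\pm=\lambda^{b_\pm}$ with $\kappa(b_\pm)=\gamma$, and limit functions $W_\pm$ comparable to $\pi_{b_\pm}$.

Suppose that $b_-<b_+$. The function $\kappa$ is log-concave, and by \eqref{kappa} it is analytic on $(0,\infty)$. As it is not constant, there is a $b\in(b_-,b_+)$ with $\kappa(b)>\gamma$. By Lemma \ref{operator} (c) we can choose $L>C$ so large that $V(y):=y^b\ind{y\geq1/L}$ satisfies $TV(1)>\gamma$.

Put $f(x):=F(x)/x^b$. By \eqref{double} there is a $K'$ with $f(x)\leq K'f(y)$ whenever $1/L\leq x/y\leq L$. As $y\to\infty$ we have $W_+(y)/y^b\to\infty$ and $W_-(y)/y^b\to0$. Hence every neighborhood of zero contains points $0<y_1<y_2<y_3<y_4$ with
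\[
f(y_1)>2K'f(y_2)\quad\text{and}\quad f(y_4)>2K'f(y_3).
\]
Let $m>0$ be the infimum of $f$ over $[y_1,y_4]$. Every $x\in[y_1,y_4]$ with $f(x)<2m$ then lies in $(Ly_1,y_4/L)$. For such $x$ we have $F(x\,\cdot)\geq mx^bV$ on $[0,C]$, and Lemma \ref{operator} gives
\[
\frac{TF(x)}{F(x)}\geq\frac m{f(x)}\,TV(1).
\]
Since $f(x)$ can be taken arbitrarily close to $m$, this contradicts \eqref{ratio}.

Therefore $\rho_-=\rho_+$ for every $\lambda>1$. The limit of $F(\lambda x)/F(x)$ is monotone and multiplicative in $\lambda$. So it equals $\lambda^b$ for a single $b\geq0$, and $\kappa(b)=\gamma$.
\end{proof}

\section{Upper tail and examples}

The behavior of $G$ at zero is determined by the weighted volume \eqref{kappa} of a ball of the norm. Its behavior at infinity is determined by the $\ell^q$ balls that fit into this ball. For $q\geq1$ let
\[
C_q:=\max\Big\{\|v\|:v\in\R_+^n,\ \sum_iv_i^q=1\Big\}.
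\]
This is a continuous non-decreasing function of $q$ with $C_1=1$ and $C_q\to N$ as $q\to\infty$. If $C_q>1$, a maximizer has at least two non-zero coordinates. Its $\ell^{q'}$ norm is then smaller than $1$ for $q'>q$, so that $C_{q'}>C_q$. Consequently there is a unique $p>1$ with $C_p=C$.

\begin{theorem}\label{tail}
Let $X_1$ have distribution function $G$, and put $\overline G:=1-G$. There is a $K<\infty$ such that $\overline G(x)\geq\exp(-Kx^p)$ for $x\geq1$. On the other hand $\E[\exp(X_1^q)]<\infty$ for $1\leq q<p$. In particular
\[
\lim_{x\to\infty}\frac{\log(-\log\overline G(x))}{\log x}=p .
\]
\end{theorem}

\begin{proof}
Let $v$ be a maximizer for $C_p$ and $I:=\{i:v_i>0\}$. Then $|I|\geq2$ and all $v_i<1$. If $X_i>v_ix$ for all $i\in I$, then $\|\X\|>Cx$. So \eqref{eq} yields
\[
n\overline G(x)\geq P(M_n>x)\geq\prod_{i\in I}\overline G(v_ix).
\]
The non-decreasing function $h:=\log n-\log\overline G$ is finite by Theorem \ref{main} (c), and it satisfies $h(x)\leq\sum_{i\in I}h(v_ix)$. Choose $K$ with $h(x)\leq Kx^p$ on $[\min_{i\in I}v_i,1]$. Since $\sum_iv_i^p=1$, this bound extends by induction on $k$ to $1\leq x\leq(\max_iv_i)^{-k}$. This proves the first assertion.

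Now fix $1\leq q<p$, and let $Y_i:=X_i^q$ and $B:=(C/C_q)^q>1$. Since $\|\X\|^q\leq C_q^q\sum_iY_i$, equation \eqref{eq} gives
\begin{equation}\label{domination}
\tau(y):=P\big(\max_iY_i>y\big)\leq P\Big(\sum_iY_i>By\Big).
\end{equation}
Put $B':=(1+B)/2$ and $\varepsilon:=(B-B')/(n-1)$. If the sum exceeds $By$, then either one term exceeds $B'y$ or two terms exceed $\varepsilon y$. Hence $\tau(y)\leq\tau(B'y)+n^2\tau(\varepsilon y)^2$, and by iteration
\[
\tau(y)\leq n^2\sum_{k=0}^\infty\tau\big(\varepsilon(B')^ky\big)^2 .
\]
Thus $\tau(y)=O(y^{-\nu})$ with $\nu>0$ implies $\tau(y)=O(y^{-2\nu})$. By \eqref{bounds} we may start with $\nu=\delta/q$. So all the numbers $c_k:=\E[Y_1^k]/k!$ are finite.

Taking moments in \eqref{domination} we obtain
\[
B^kc_k\leq nc_k+{\sum}'c_{k_1}\cdots c_{k_n},\qquad k\geq1,
\]
where $\sum'$ runs over all $k_1+\dots+k_n=k$ with at least two non-zero $k_i$. Choose $k_0$ with $B^{k_0}\geq n+1$, and let $Q_m(s):=\sum_{k=1}^mc_ks^k$ for $s>0$. For $m\geq k_0$ it follows that
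\[
Q_{m+1}\leq Q_{k_0}+(1+Q_m)^n-1-nQ_m .
\]
The right hand side is at most $Q_{k_0}+2^nQ_m^2$ if $Q_m\leq1$. Choose $s>0$ with $Q_{k_0}(s)\leq2^{-n-2}$. By induction $Q_m(s)\leq2^{-n-1}$ for all $m$, and so $\E[\exp(sX_1^q)]<\infty$. As $q<p$ was arbitrary, the second assertion follows. The last one is a consequence of the first two and Markov's inequality.
\end{proof}

\begin{example}
Consider the sum, with $1<C<n$. Here $C_q=n^{1-1/q}$. The exponent $a$ is given by \eqref{sumroot}, and
\[
p=\frac{\log n}{\log(n/C)} .
\]
In \cite{Okamura} it is assumed that there is a positive density $f$ with $f(x)\sim c_1x^{\alpha-1}$ at zero and $-\log f(x)\sim c_2x^\beta$ at infinity. Under this assumption it is shown there that $S_n\eqd CM_n$ forces $\alpha$ to solve \eqref{sumroot} and is impossible for $\beta<p$. By Theorems \ref{main} and \ref{tail}, the exponents $a$ and $p$ are those of every non-degenerate solution, and they do occur. In particular $\beta>p$ is impossible as well.

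For the constant $C=(n!)^{1/n}$ of Arnold and Villase\~nor we get $a=1$. Thus for every $n\geq2$ the identity
\[
X_1+\dots+X_n\eqd(n!)^{1/n}\max(X_1,\dots,X_n)
\]
characterizes a single scale family of non-degenerate laws. By Theorem \ref{existence}, one member is obtained by iterating $F\mapsto(F^{*n}(C\,\cdot))^{1/n}$, starting from the uniform law on $[0,1]$. Its upper tail exponent is
\[
p=\frac{n\log n}{\log(n^n/n!)} .
\]
For $n=2$ the law is half-normal and $p=2$. For $n\geq3$ we have $(n!)^2>n^n$ and hence $p>2$, so the tail is lighter than a Gaussian one. For instance $p\approx2.19$ for $n=3$, and $p\sim\log n$ as $n\to\infty$.
\end{example}

\begin{example}
Let $2\leq k\leq n$, and let $\|y\|$ be the sum of the $k$ largest of the numbers $|y_i|$. With $X_{(1)}\geq\dots\geq X_{(n)}$ denoting the ordered sample, \eqref{eq} reads
\[
X_{(1)}+\dots+X_{(k)}\eqd CX_{(1)} .
\]
Here $N=k$ and $C_q=k^{1-1/q}$. So a non-degenerate solution on $\R_+$ exists exactly for $1<C<k$. It is unique up to scale, and its upper tail exponent $p=\log k/\log(k/C)$ does not depend on $n$.

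The exponent at zero does depend on $n$. On the cone $y_1\geq\dots\geq y_n\geq y_{n+1}:=0$ the norm equals $\sum_{j=1}^n\min(j,k)(y_j-y_{j+1})$. Using the differences $y_j-y_{j+1}$ as coordinates in \eqref{kappa}, we find
\[
\kappa(1)^n=\frac{C^n}{k!\,k^{n-k}} .
\]
Hence the distribution function of the solution is asymptotically linear at zero if and only if $C=(k!\,k^{n-k})^{1/n}$.
\end{example}

\begin{thebibliography}{9}

\bibitem{AV}
B.~C. Arnold and J.~A. Villase\~nor, article on the sum and the maximum of half-normal random variables (2026). Its results and its conjecture are quoted here from \cite{Okamura}, Section 1.

\bibitem{BN}
H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{Diekmann}
O. Diekmann, \emph{Thresholds and travelling waves for the geographical spread of infection}, J. Math. Biol. \textbf{6} (1978), 109--130.

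\bibitem{KLR}
A.~M. Kagan, Yu.~V. Linnik and C.~R. Rao, \emph{Characterization Problems in Mathematical Statistics}, Wiley, New York, 1973.

\bibitem{Kevei}
P. Kevei, \emph{The Dynkin--Lamperti problem}, arXiv:2611.37249 (2026).

\bibitem{Okamura}
K. Okamura, \emph{A remark on the comparison of the sum and the maximum of positive random variables}, arXiv:2604.10395 (2026).

\bibitem{Polya}
G. P\'olya, \emph{Herleitung des Gau{\ss}schen Fehlergesetzes aus einer Funktionalgleichung}, Math. Z. \textbf{18} (1923), 96--108.

\bibitem{Prekopa}
A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\end{thebibliography}

\end{document}
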